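\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\crefname{claim}{Claim}{Claims}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Cubic mixing for polygonal side matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chord swap chain of Gross and \v{S}arkovi\'c is a Markov chain on the genus $g$ gluings of a $2n$-gon. We show that for every fixed $g\geq 1$, its relaxation time and its mixing time are both of order $n^3$, up to a power of $\log n$ which does not depend on $g$. We also show that its diameter is of order $n$ in every genus, which disproves their conjecture that the order is $n+g^2$.
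\end{abstract}

\section{Introduction}

Number the sides of a $2n$-gon clockwise from $1$ to $2n$, read the numbers modulo $2n$, and let $\theta(i)=i+1$. A \emph{chord diagram} $X$ is a perfect matching of the sides. Its pairs are called \emph{chords}, and $X(i)$ denotes the side matched to $i$. Gluing matched sides into an orientable surface produces a map with $n$ edges and one face. The vertices of this map correspond to the cycles of the permutation $\theta X$, so the genus $g$ of $X$ is determined by
\begin{equation}\label{eq:euler}
\#\{\text{cycles of }\theta X\}=n+1-2g\,.
\end{equation}
A \emph{swap} removes two chords and matches their four endpoints in one of the two other ways. Gross and \v{S}arkovi\'c \cite{GS} introduced the following chain.

\begin{definition}
Let $\X_{n,g}$ be the set of diagrams with $n$ chords and genus $g$, and write $X\sim Y$ if $X,Y\in\X_{n,g}$ differ by a swap. The \emph{chord swap chain} moves from $X$ to each $Y\sim X$ with probability $1/(4\binom n2)$, and otherwise stays at $X$. Its spectral gap is denoted by $\gamma_{n,g}$.
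\end{definition}

They proved that for $n>2g$ the chain converges to the uniform distribution, and that $\gamma_{n,g}\geq C_g n^{-1488g+616}$ for $g\geq1$. They left open the true order of the gap, and in particular whether the exponent must grow with $g$. Our main result determines the exponent in every positive genus.

\begin{theorem}\label{thm:gap}
There is a universal constant $C$ such that for all $g\geq 1$ and $n>2g$,
\[
\frac{1}{(Cg)^{2g}\,n^{3}\log^C n}\;\leq\;\gamma_{n,g}\;\leq\;\frac{Cg}{(n-2g)^3}\,.
\]
\end{theorem}

The usual passage from the gap to the mixing time would cost another factor of $n$. This loss can be avoided.

\begin{theorem}\label{thm:mix}
There is a universal constant $C$ such that for all $g\geq1$, $n>2g$ and $\eps\leq 1/4$,
\[
\Big(\frac{(n-2g)^3}{Cg}-1\Big)\log\frac1{2\eps}\;\leq\; t_{\mathrm{mix}}(\eps)\;\leq\;(Cg)^{3g}\,n^3\log^C n\,\log\frac1\eps\,.
\]
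\end{theorem}

Thus the relaxation time and the mixing time are $n^{3+o(1)}$ for every fixed $g\geq 1$, and more generally whenever $1\leq g=o(\log n/\log\log n)$.

The exponent $3$ comes from a parity obstruction. Call a diagram \emph{bipartite} if every chord joins an odd side to an even side, or equivalently if its map is bipartite. A swap can destroy this property only when it is applied to a double edge of the map. In fixed genus a random bipartite map has $O(1/n)$ double edges on average, and the chain picks a given one with probability $O(n^{-2})$. Most of the paper is devoted to showing that no other obstruction is substantially worse.

In \cite{GS} the diameter of the chain is bounded by $C(n+g^2)$, and this is conjectured to be the correct order \cite[Conjecture 2.10]{GS}. The conjecture fails when $g$ is much larger than $\sqrt n$. In the next statement, when $n=2g$ we discard the \emph{Bolza diagram}, which matches opposite sides and is an isolated state.

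\begin{theorem}\label{thm:diam}
There is a universal constant $C$ such that for all $n\geq3$ and $0\leq g\leq n/2$, the diameter of the graph $(\X_{n,g},\sim)$ is between $n/4$ and $Cn$.
\end{theorem}

In genus $0$ the chain acts on non-crossing matchings. Cohen \cite{Cohen} proved that $\gamma_{n,0}\geq cn^{-4}$, and an argument of Caraceni, reported in \cite{GS}, gives $\gamma_{n,0}\leq Cn^{-5/2}$. McShine and Tetali \cite{McT} had suggested comparing this chain with the flip walk on triangulations of a convex polygon. For the flip walk, Alev, Frishberg, Sarantis and Tetali \cite{AFST}, building on work of Eppstein and Frishberg \cite{EF}, recently proved a log-Sobolev inequality which we use as a black box. A short comparison turns it into the bound $\gamma_{n,0}\geq n^{-3}/(C\log^Cn)$; see \cref{lem:planar}. Our task is to pass from genus $0$ to positive genus without losing a power of $n$. We prove no matching upper bound in genus $0$, where every diagram is bipartite.

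We have not determined the power of the logarithm in \cref{thm:gap}, and we do not expect the factor $(Cg)^{2g}$ to be necessary. The upper bound suggests that the chain becomes faster as the genus grows.

\begin{question}
Is $\gamma_{n,g}=g\,n^{-3+o(1)}$, uniformly over $1\leq g\leq n/4$?
\end{question}

\subsection*{Notation and layout}
The letters $C$ and $c$ stand for positive universal constants. We put $L=\log n$, and write $\Lambda$ for any quantity of the form $CL^C$. The values of $C$, $c$ and $\Lambda$ may differ between occurrences. The Catalan numbers satisfy $\Cat_s\asymp 4^s(s+1)^{-3/2}$ and $\Cat_{s-1}\geq\Cat_s/4$.

For a function $f$ on a set $\B$ of diagrams, let $f_\B$ be its average, and let
\[
V_\B(f)=\sum_{X\in\B}(f(X)-f_\B)^2,\qquad D_\B(f)=\sum_{\{X,Y\}\subseteq\B,\ X\sim Y}(f(X)-f(Y))^2,
\]
and $\Ent_\B(f^2)=\sum_{X\in\B}f(X)^2\log\big(f(X)^2/(f^2)_\B\big)$. None of these sums is normalized. We omit the subscript when $\B=\X_{n,g}$. If $T_{n,g}$ is the least constant such that $V(f)\leq T_{n,g}D(f)$ for all $f$, then
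\begin{equation}\label{eq:gapT}
1/\gamma_{n,g}=4\tbinom n2\,T_{n,g}\,.
\end{equation}

\cref{sec:diam} contains basic facts about diagrams and the proof of \cref{thm:diam}. The two halves of \cref{thm:gap} are proved in \cref{sec:upper,sec:lower}, and \cref{thm:mix} in \cref{sec:mix}.

\section{Diameter}\label{sec:diam}

Two chords \emph{cross} if their endpoints alternate around the polygon. A diagram has genus $0$ exactly when it has no crossings; this includes the empty diagram. A \emph{leaf} is a chord $\{i,i+1\}$, and a \emph{short handle} is a pair of chords $\{i,i+2\},\{i+1,i+3\}$. An interval of sides, possibly empty, is \emph{closed} if its sides are matched among themselves without crossings. The two \emph{arcs} of a chord are the intervals strictly between its endpoints.

\begin{claim}\label{claim:glue}
\begin{enumerate}
\item[(a)] Deleting a closed interval does not change the genus.
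\item[(b)] Suppose that $e$ and $e'$ cross, and that the sides read $e\,A_0\,e'A_1\,e\,A_2\,e'A_3$. Deleting $e,e'$ and placing the remaining sides in the cyclic order $A_0A_3A_2A_1$ lowers the genus by exactly $1$.
\item[(c)] If both arcs of a chord $e$ are non-empty, then cyclically rotating the sides in one of them does not change the genus.
\end{enumerate}
\end{claim}
\begin{proof}
Erase the deleted sides from the cycles of $\theta X$. When a leaf is deleted, what remains is the permutation associated with the smaller diagram, and exactly one cycle, a fixed point, has disappeared. By \eqref{eq:euler} and induction, this gives (a). In (b) we again obtain the permutation associated with the smaller diagram, and no cycle disappears, except in the trivial case $n=2$. For (c), erasing the endpoints of $e$ loses no cycle and leaves $\theta'X'$, where $X'=X\setminus\{e\}$ and $\theta'$ permutes each arc cyclically. Rotating one arc conjugates this permutation.
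\end{proof}

In particular, the diagrams in $\X_{n,g}$ containing two given crossing chords form a copy of the graph $\X_{n-2,g-1}$. We also use the following results of Gross and \v{S}arkovi\'c.

\begin{theorem}[{\cite[Theorem 2.2 and the proofs of Claims 2.8, 2.9]{GS}}]\label{thm:GS}
Let $n\geq3$. If $n>2g$, then $\X_{n,g}$ is connected, and every diagram is within two steps of one with a leaf. If $n=2g$, then $\X_{n,g}$ without the Bolza diagram is connected, and each of its diagrams is within $Cn$ steps of one with a short handle.
\end{theorem}

To obtain a linear diameter, we apply this theorem only to subdiagrams of bounded size. By \cref{claim:glue}(a), a diagram of genus $g\geq1$ has at most $n-2g$ leaves. Call it a \emph{rosette} if it has exactly this many.

\begin{claim}\label{claim:small}
Let $X$ be a rosette, and let $S$ be a set of its chords, not all of them leaves. Using the deletions of \cref{claim:glue}(a),(b) on chords outside $S$, one can reduce $X$ to a rosette $X'$ with at most $3|S|$ chords, whose leaves are the leaves in $S$.
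\end{claim}
\begin{proof}
Delete the leaves outside $S$, and then delete crossing pairs outside $S$ for as long as there are any. Each step leaves a rosette. In the final diagram $X'$ the chords outside $S$ do not cross each other. Erasing one chord changes the number of cycles by one, and so lowers the genus by at most $1$. Hence $X'$ has genus at most $|S|$, and it has at most $2|S|$ chords besides its leaves.
\end{proof}

Sides of $S$ which are consecutive in $X$ remain consecutive in $X'$, and steps of the chain on $X'$ are steps of the chain on $X$.

\begin{proof}[Proof of \cref{thm:diam}]
Let $X_0$ consist of $n-2g$ consecutive leaves, starting with $\{1,2\}$, followed by $g$ consecutive short handles. It differs from its rotation by one side in at least $n/2$ chords, which gives the lower bound. For the upper bound, we connect any two diagrams to $X_0$, for a suitable choice of side $1$.

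\paragraph{The case $g=0$.} The swap which creates the leaf $\{1,2\}$ creates no crossing. Repeating this, we reach $X_0$ in at most $n$ steps.

\paragraph{The case $1\leq g<n/2$.} Create a leaf by \cref{thm:GS}, delete it, and repeat, $n-2g$ times in all. In the original polygon we then have $2g$ chords separated by closed intervals. By the previous case, at most $n$ more steps turn these intervals into rows of leaves. So we may assume that our two diagrams are rosettes. Together they have fewer than $2n$ leaves, so we may number the sides so that $\{2n,1\}$ is a chord of neither.

We now place the leaves of $X_0$ in order. Suppose that the next one, $\{i,i+1\}$, is missing. Let $S$ consist of the chords at $i$ and $i+1$ and of one leaf not yet in place, taken to be $\{i+1,i+2\}$ if this is a chord. The diagram $X'$ of \cref{claim:small} has bounded size and exactly one leaf. By \cref{thm:GS}, a bounded number of steps changes it into a diagram with the leaf $\{i,i+1\}$. The whole diagram is again a rosette.

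Next we place the short handles in order, deleting those already built. Let $S$ consist of the leaf $\{1,2\}$ and the chords meeting the next four sides. A bounded number of steps changes $X'$ into a diagram with this leaf and with a short handle on these four sides.

\paragraph{The case $g=n/2$.} Create a short handle in $Cn$ steps. A diagram with a short handle and at least four chords is not a Bolza diagram, so a short handle can play the role of the leaf above. First let $S$ contain this handle, the chords at the sides $1,\dots,4$, and at least four chords in all, and create a short handle on $1,\dots,4$. Then keep this handle in $S$ while building the others.
\end{proof}

\section{Spectral gap upper bound}\label{sec:upper}

Let $\Odd_{n,g}\subseteq\X_{n,g}$ be the set of bipartite diagrams. We show that it is a bottleneck.

\begin{claim}\label{claim:half}
If $g\geq1$, then $|\Odd_{n,g}|\leq|\X_{n,g}|/2$.
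\end{claim}
\begin{proof}
Given $X\in\Odd_{n,g}$, let $x$ be the smallest endpoint of a crossed chord $e=\{x,y\}$, and rotate the arc $x+1,\dots,y-1$ by one step. The genus is unchanged by \cref{claim:glue}(c). The arc has even length, so the chords crossing $e$ now join sides of equal parity. The chords at sides smaller than $x$ have no endpoint in the arc and remain uncrossed, so $e$ can be recovered. We have thus defined an injection from $\Odd_{n,g}$ into its complement.
\end{proof}

\begin{claim}\label{claim:boundary}
There are at most $\binom n2|\Odd_{n,g-1}|$ pairs $X\sim Y$ with $X\in\Odd_{n,g}$ and $Y\notin\Odd_{n,g}$.
\end{claim}
\begin{proof}
Such a swap replaces chords $\{x,y\},\{x',y'\}$, where $x,x'$ are odd, by $\{x,x'\},\{y,y'\}$. As permutations, $Y=X\,(x\,y')(x'\,y)$. Each cycle of $\theta X$ consists of sides of a single parity, so multiplying by $(x\,y')$ merges two cycles. Since the genus is unchanged, $(x'\,y)$ must then split a cycle, which can only be the merged one. Hence $x,x'$ lie in one cycle of $\theta X$, and $y,y'$ lie in another.

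The third way of matching the four sides gives the bipartite diagram $Z=X\,(x\,x')(y\,y')$. Both transpositions split a cycle, so $Z\in\Odd_{n,g-1}$. The pair $(X,Y)$ is determined by $Z$ and two of its chords.
\end{proof}

\begin{proof}[Proof of the upper bound in \cref{thm:gap}]
We may assume that $n-2g\geq2$. Chapuy \cite[Lemma 3 and Proposition 1]{Chapuy} showed that a one-face map of genus $g$ has exactly $2g$ special corners, called trisections, and that gluing three vertices together is an injection from one-face maps of genus $g-1$ with three marked vertices to one-face maps of genus $g$ with a marked trisection. A map in $\Odd_{n,g-1}$ has at least $t=\lceil(n+3-2g)/2\rceil\geq3$ vertices of one colour, and gluing three of these keeps it bipartite. Therefore $2g|\Odd_{n,g}|\geq\binom t3|\Odd_{n,g-1}|$, which is positive by induction on $g$.

Let $f$ be the indicator of $\Odd_{n,g}$. By \cref{claim:half}, $V(f)\geq|\Odd_{n,g}|/2$. By \eqref{eq:gapT} and \cref{claim:boundary},
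\[
\gamma_{n,g}\leq\frac{D(f)}{4\binom n2V(f)}\leq\frac{|\Odd_{n,g-1}|}{2|\Odd_{n,g}|}\leq\frac{g}{\binom t3}\leq\frac{Cg}{(n-2g)^3}\,.\qedhere
\]
\end{proof}

\section{Spectral gap lower bound}\label{sec:lower}

As in \cite{GS}, and in the spirit of the decomposition methods of \cite{MR,JSTV}, we freeze a few chords and let the others move. We freeze only one pair of crossing chords at a time, so that the resulting sets of diagrams overlap. We then compare these sets through their intersections, rather than through the rare swaps which lead from one to another. This reduces the problem to genus $1$. There, a separate argument over many scales is needed to cross the bottleneck of \cref{sec:upper}.

Our starting point is the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AFST}}]\label{thm:AFST}
The lazy flip walk on triangulations of a convex $(s+2)$-gon has log-Sobolev constant at least $1/(Cs^2\log^C(s+2))$. Equivalently, on the graph of binary trees with $s$ nodes joined by rotations, $\Ent(f^2)\leq Cs\log^C(s+2)\,D(f)$ for all $f$.
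\end{theorem}

\begin{lemma}\label{lem:planar}
For $s\leq n$, every function on $\X_{s,0}$ satisfies $\Ent(f^2)\leq s\Lambda D(f)$. Consequently $T_{s,0}\leq s\Lambda$.
\end{lemma}
\begin{proof}
Label the nodes of a binary tree $1,\dots,s$ in in-order. Its maximal right branches are the blocks of a non-crossing partition. Replace each block $i_1<\dots<i_k$ by the chords $\{2i_1-1,2i_k\}$ and $\{2i_j,2i_{j+1}-1\}$ for $j<k$. These two standard bijections identify binary trees with $\X_{s,0}$.

A rotation at nodes $u<v$ moves $u$ from one block to another and changes nothing else. Making $u$ a singleton is at most one swap, the one creating $\{2u-1,2u\}$. So each rotation is a path of at most two swaps, through the partition in which $u$ is a singleton. A swap arises in this way from at most four pairs (tree, $u$), and each such pair from at most three rotations. Hence the sum $D(f)$ over rotations is at most a constant times the sum over swaps, and \cref{thm:AFST} applies. Finally, a log-Sobolev inequality implies the Poincar\'e inequality with the same constant \cite{DS}.
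\end{proof}

We will use two consequences of $(x+y)^2\leq2x^2+2y^2$. Let $(\B_x)$ be a family of sets of diagrams, write $f_x$ for $f_{\B_x}$, and let $k(X)$ be the number of sets containing $X$. Comparing both averages with $f(X)$ gives
\begin{equation}\label{eq:overlap}
\sum_{x,y}|\B_x\cap\B_y|(f_x-f_y)^2\leq4\sum_x\sum_{X\in\B_x}k(X)(f(X)-f_x)^2\,.
\end{equation}
If there are $N$ indices $y$ for which $\B_y$ meets each of $\B_{x_1},\B_{x_2}$ in at least $w$ diagrams, then
\begin{equation}\label{eq:common}
(f_{x_1}-f_{x_2})^2\leq\frac{2}{Nw}\sum_{j=1,2}\sum_y|\B_{x_j}\cap\B_y|(f_{x_j}-f_y)^2\,.
\end{equation}

The chords which we freeze are a variant of Chapuy's trisections.

\begin{definition}
A \emph{padded handle} is a quadruple $(i,j,p,q)$ of distinct sides in clockwise order. A diagram \emph{contains} it if $\{i,p\}$ and $\{j,q\}$ are chords and the interval strictly between $i$ and $j$, called the \emph{padding}, is closed. If $j=i+1$, we call it a \emph{handle}. For a handle $h$, let $\B_h$ be the set of diagrams in $\X_{n,g}$ which contain $h$, and put $f_h=f_{\B_h}$ and $V_h=V_{\B_h}(f)$.
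\end{definition}

There are $\asymp n^3$ handles, and each $\B_h$ is a copy of $\X_{n-2,g-1}$.

\begin{lemma}\label{lem:mult}
A diagram of genus $g\geq1$ contains at least one and at most $12g$ padded handles.
\end{lemma}
\begin{proof}
Delete leaves repeatedly until none is left, and call the result $Y$. It has genus $g$ and, say, $k$ chords. No crossed chord is deleted. The sides between two consecutive sides of $Y$ form a closed interval, and no closed interval contains a side of $Y$. So the padded handles correspond to the pairs of consecutive sides $i,i+1$ of $Y$ whose chords cross.

Let $\lambda(i)$ be the clockwise distance from $i$ to $Y(i)$. If the chords at $i$ and $i+1$ do not cross, then $\lambda(i+1)<\lambda(i)$. This cannot hold all the way around the polygon, so there is at least one crossing pair.

Every cycle of $\theta Y$ has length at least $2$. If $i+1$ lies in a cycle of length $2$, then $Y(i)=Y(i+1)+1$, and the chords at $i$ and $i+1$ do not cross. By \eqref{eq:euler}, the sum over all cycles of the length minus $2$ is $2k-2(k+1-2g)=4g-2$. Hence the cycles of length at least $3$ contain at most $3(4g-2)$ sides.
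\end{proof}

\cref{lem:mult} and \eqref{eq:overlap} give
\begin{equation}\label{eq:handles}
\sum_hV_h\leq12g\,T_{n-2,g-1}D(f),\qquad\sum_{h,h'}|\B_h\cap\B_{h'}|(f_h-f_{h'})^2\leq48g\sum_hV_h\,.
\end{equation}
A diagram need not contain a handle without padding, but the next lemma shows that this does not matter.

\begin{lemma}\label{lem:cover}
Let $g\geq1$, and let $m:\X_{n,g}\to\mathbb R$ be constant on the bipartite diagrams and constant on the others. Then
\[
\sum_X(f(X)-m(X))^2\leq C\sum_h\sum_{X\in\B_h}(f(X)-m(X))^2+gn\Lambda D(f)\,.
\]
\end{lemma}
\begin{proof}
Fix a padded handle $(i,j,p,q)$ with padding of length $2s>0$, and fix all chords outside the padding. The diagrams obtained by filling the padding form a copy $\mathcal F$ of $\X_{s,0}$, on which $m$ is constant. Those with the leaf $\{j-2,j-1\}$ form a subset $\mathcal F'$ with $|\mathcal F'|\geq|\mathcal F|/4$. Hence, by \cref{lem:planar},
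\[
\sum_{\mathcal F}(f-m)^2\leq C\sum_{\mathcal F'}(f-m)^2+CV_{\mathcal F}(f)\leq C\sum_{\mathcal F'}(f-m)^2+n\Lambda D_{\mathcal F}(f)\,.
\]
For $X\in\mathcal F'$, replace $\{i,p\},\{j-2,j-1\}$ by $\{i,j-2\},\{j-1,p\}$. This moves a closed interval past one side. The new diagram $Y$ therefore has genus $g$, satisfies $m(Y)=m(X)$, and contains the handle $h=(j-1,j,p,q)$. Moreover, $h$ and $Y$ determine $i=Y(j-2)$, and hence determine $X$ and the padded handle.

Now use $(f(X)-m(X))^2\leq2(f(Y)-m(Y))^2+2(f(X)-f(Y))^2$, and sum over all $\mathcal F$. By \cref{lem:mult}, every diagram lies in some $\mathcal F$ or some $\B_h$, and every swap is counted at most $Cg$ times.
\end{proof}

Taking $f=1$ and $m=0$, we obtain
\begin{equation}\label{eq:count}
|\X_{n,g}|\leq Cn^3|\X_{n-2,g-1}|\,.
\end{equation}

\begin{proof}[Proof of the lower bound in \cref{thm:gap}]
We use the following three propositions, which are proved below.

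\begin{proposition}\label{prop:step}
If $g\geq2$ and $n>2g$, then $T_{n,g}\leq Cg^2T_{n-2,g-1}+gn\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:classes}
For every $f$ on $\X_{n,1}$, $n\geq 3$, there are numbers $m_+,m_-$ such that
\[
\sum_X(f(X)-m(X))^2\leq n\Lambda D(f)\,,
\]
where $m(X)=m_+$ if $X$ is bipartite and $m(X)=m_-$ otherwise.
\end{proposition}

\begin{proposition}\label{prop:parity}
These numbers satisfy $|\X_{n,1}|(m_+-m_-)^2\leq n\Lambda D(f)$.
\end{proposition}

The last two propositions give $T_{n,1}\leq n\Lambda$. The first then gives $T_{n,g}\leq(Cg)^{2g}n\Lambda$ by induction on $g$, and we conclude by \eqref{eq:gapT}.
\end{proof}

In the three proofs we may assume that $n$ exceeds a large universal constant, since the finitely many other cases follow from \cref{thm:GS}.

\begin{proof}[Proof of \cref{prop:step}]
Given handles $h_1,h_2$, there is an interval of at least $(2n-8)/6$ sides which avoids both. It contains $cn^3$ handles $h'$. The two chords of such an $h'$ still cross after $h_j$ is deleted as in \cref{claim:glue}(b). So by \eqref{eq:count},
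\[
|\B_{h_j}\cap\B_{h'}|=|\X_{n-4,g-2}|\geq cn^{-3}|\X_{n-2,g-1}|\,.
\]
Let $m$ be the average of the numbers $f_h$. Averaging \eqref{eq:common} over $h_1,h_2$ gives
\[
\sum_h|\B_h|(f_h-m)^2\leq C\sum_{h,h'}|\B_h\cap\B_{h'}|(f_h-f_{h'})^2\,.
\]
Since $\sum_{\B_h}(f-m)^2=V_h+|\B_h|(f_h-m)^2$, the proposition follows from \cref{lem:cover} and \eqref{eq:handles}.
\end{proof}

\begin{proof}[Proof of \cref{prop:classes}]
Write the handle $(i,i+1,p,q)$ as $h=(i,p,q)$. Its three \emph{marks} are the pair of sides $i,i+1$, the side $p$ and the side $q$. Let $A_1,A_2,A_3$ be the intervals which follow these marks, up to the next mark, and let $r(h)$ be the length of the shortest. By \cref{claim:glue}(b), $\B_h$ consists of the non-crossing matchings of the circle $A_3A_2A_1$, so $|\B_h|=\beta:=\Cat_{n-2}$.

The \emph{type} of $h$ is $(p-i,q-i)$ modulo $2$. If the type is $(1,0)$, then parity alternates around this circle, and all diagrams in $\B_h$ are bipartite. For the other three types none is. Put
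\[
E(h)=\frac1\beta\Big(V_h+\sum_{h'}|\B_h\cap\B_{h'}|(f_h-f_{h'})^2+\sum_{X\in\B_h}\sum_{Y\sim X}(f(X)-f(Y))^2\Big)\,.
\]
By \eqref{eq:handles} and \cref{lem:mult,lem:planar},
\begin{equation}\label{eq:sumE}
\beta\sum_hE(h)\leq n\Lambda D(f)\,.
\end{equation}

\begin{claim}\label{claim:links}
We have $(f_h-f_{h'})^2\leq C(E(h)+E(h'))$ in each of the following cases.
\begin{enumerate}
\item[(i)] $h'$ is obtained from $h$ by moving one mark two steps into an adjacent interval of length at least $2$.
\item[(ii)] $h,h'$ have the same type, $r(h)\geq100$, and their coordinates differ by at most $r(h)/100$.
\item[(iii)] $h=(i,p,q)$ and $h'=(p-1,q+1,i)$, where $r(h)\geq1$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) At least $\beta/4$ diagrams $X\in\B_h$ have a leaf on the two sides which the mark is to pass. Moving this leaf across the mark takes one swap, or two for the double mark, and gives distinct diagrams $Y\in\B_{h'}$. Each of these swaps starts at $X$ or ends at $Y$. Compare $f_h$ with $f(X)$, then with $f(Y)$, then with $f_{h'}$, and average over $X$.

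(ii) Consider a handle $h^*=(i^*,p^*,q^*)$ with $i^*,i^*+1\in A_2$, $p^*\in A_3$ and $q^*\in A_1$. Its marks cut each $A_k$ into a first piece $A_k'$ and a second piece $A_k''$. Its chords do not cross in the circle $A_3A_2A_1$, and they divide that circle into the three regions
\[
A_3''A_2'\,,\qquad A_2''A_1'\,,\qquad A_1''A_3'\,.
\]
The first region has even size exactly when $p^*-i^*\equiv p-i$, and the second exactly when $q^*-i^*\equiv q-i$, modulo $2$. So if $h^*$ has the type of $h$, all three sizes are even, and $|\B_h\cap\B_{h^*}|$ is the product of the three corresponding Catalan numbers.

Let $r=r(h)$. Choose $h^*$ so that both pieces of a shortest interval have length at least $r/3$, and so that the two pieces which share a region with them have lengths in $[r/3,2r/3]$. These last two pieces lie in the two other intervals, one in each, so there are $cr^3$ choices of the right type. All six pieces have length at least $r/4$, so $h^*$ is in the same position relative to $h'$. For both $h$ and $h'$, two of the regions have size at most $2r$. Hence $\B_{h^*}$ meets each of $\B_h,\B_{h'}$ in at least $c4^nr^{-3}n^{-3/2}\geq c\beta r^{-3}$ diagrams. Now apply \eqref{eq:common}.

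(iii) The two handles share the chord $\{i,p\}$. The other chord of $h'$ is $\{p-1,q+1\}$, which is a leaf of the circle $A_3A_2A_1$. Hence $|\B_h\cap\B_{h'}|=\Cat_{n-3}\geq\beta/4$.
\end{proof}

Call $h$ \emph{central} if $r(h)\geq n/10$. We first move every handle to a central one, by steps whose size is proportional to the distance already travelled. Let $t_0=0$ and $t_{k+1}=t_k+2\max(1,\lfloor t_k/200\rfloor)$, and stop at the first term which is at least $n/10$. There are at most $CL$ terms. Given $h$, choose a longest interval, and let $h_k$ be obtained by moving both of its bounding marks $t_k$ steps into it. Then $h_k$ has the type of $h$, and $r(h_k)\geq t_k$.

Going from $h_k$ to $h_{k+1}$ takes two moves of kind (i) if $t_k<200$, and one move of kind (ii) otherwise. Each handle on this path is obtained from $h$ by one of three translations, which depend only on the position along the path. So if $\phi(h)$ is the final, central handle, then $\phi$ is at most three-to-one, and Cauchy--Schwarz gives
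\begin{equation}\label{eq:hardy}
\sum_h(f_h-f_{\phi(h)})^2\leq CL^2\sum_hE(h)\,.
\end{equation}

Next we compare central handles. Let $\bar E=n^{-3}\sum_hE(h)$, and call $h$ \emph{quiet} if $E(h)\leq C_0\bar E$. If the constant $C_0$ is large enough, Markov's inequality shows that every ball of radius $n/10^4$ around a central handle contains quiet handles of all four types. It also shows that each type contains a quiet central handle whose image under (iii) is quiet and central.

When the coordinates $(i,p,q)$ are lifted to $\mathbb Z^3$, the central handles are the lattice points of a convex set. Following a straight segment, we can therefore join two central handles of the same type by a bounded number of moves of kind (ii), passing only through quiet handles. Move (iii) permutes the three non-bipartite types cyclically, as $(0,0)\to(0,1)\to(1,1)\to(0,0)$.

Let $m_+$ and $m_-$ be the values of $f_h$ at one quiet central handle of bipartite type and at one of non-bipartite type, and let $m(h)$ be the value of $m$ on $\B_h$. We have shown that $(f_h-m(h))^2\leq C(E(h)+\bar E)$ for all central $h$. Together with \eqref{eq:hardy}, this gives
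\[
\sum_h(f_h-m(h))^2\leq CL^2\sum_hE(h)\,.
\]
The proposition now follows from \cref{lem:cover} and \eqref{eq:sumE}.
\end{proof}

\begin{proof}[Proof of \cref{prop:parity}]
To change parity, the chain must shrink a cycle of the map down to a double edge. We do this gradually, each time changing only a neighbourhood of the cycle of the appropriate size. These neighbourhoods are annuli.

Let $J,J'$ be disjoint intervals of sides, of lengths $a,b$ with $a+b=2s\leq2n$, and close each of them up into a circle. In a matching $X$ of $J\cup J'$, a \emph{through chord} joins $J$ to $J'$; let $\ell(X)$ be their number. The \emph{annulus} $\A$ on $J,J'$ is the set of matchings with $\ell\geq1$ in which the endpoints of the through chords cut both circles into closed intervals, and are matched in opposite cyclic orders. The matchings in $\A$ which contain a given through chord $d$ form a copy $\B_d$ of $\X_{s-1,0}$. By \cref{claim:glue}(b), the diagrams in $\X_{n,1}$ in which a given chord $e$ is present and crossed form a copy $\A_e$ of the annulus on the two arcs of $e$.

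A configuration on one circle is determined by the set of first endpoints of the chords in its closed intervals, and any set of the right size can occur. Hence the number of matchings in $\A$ with $\ell$ through chords is
\[
\ell\binom{a}{(a-\ell)/2}\binom{b}{(b-\ell)/2}\leq\ell\,4^se^{-\ell^2/4s}\,.
\]
Since $|\A|\geq\Cat_{s-1}$, it follows that
\begin{equation}\label{eq:tail}
\ell(X)\leq L\sqrt s\quad\text{for all but a proportion $n^{-20}$ of $\A$.}
\end{equation}

From now on $a$ and $b$ are even. A through chord has \emph{sign} $+$ if its endpoints have opposite parities, and sign $-$ otherwise. All through chords of a matching have the same sign, which we call the sign of the matching. In $\A_e$, the matchings of sign $+$ are the bipartite diagrams. Let $N(\A)$ be the number of matchings with $\ell=2$, and let $Z(\A)$ be the sum of $\ell(X)$ over the matchings of one sign. Then
\begin{equation}\label{eq:NZ}
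N(\A)\asymp\frac{4^s}{\sqrt{ab}}\,,\qquad Z(\A)=\frac{ab}2\,\Cat_{s-1}\,.
\end{equation}
For $f:\A\to[0,1]$, let $\mu_\pm(\A)$ be the average of $f$ over the matchings of sign $\pm$, weighted by $\ell$. Put $\Delta(\A)=\mu_+(\A)-\mu_-(\A)$ and $D^*_\A=D_\A(f)+n^{-10}|\A|$. Since $f$ is bounded, the last term will absorb the exceptions in \eqref{eq:tail}.

Let $K=L^2$ and $M_k=2n/K^k$, and let $k^*\leq L$ be the last index with $M_{k}\geq K^2$. For $0\leq k\leq k^*$, say that $\A$ has \emph{level} $k$ if $a,b\in(M_{k+1},M_k]$.

\begin{claim}\label{claim:weighted}
If $\A$ has level $k$ and $f:\A\to[0,1]$, then
\[
\sum_{X\in\A}\ell(X)\big(f(X)-\mu_{\mathrm{sign}(X)}(\A)\big)^2\leq\Lambda M_k^{3/2}D^*_\A\,.
\]
\end{claim}
\begin{proof}
Write $M=M_k$. The left-hand side equals
\[
\sum_dV_{\B_d}(f)+\Cat_{s-1}\sum_d(f_d-\mu_{\mathrm{sign}(d)}(\A))^2\,,
\]
and $\mu_\pm(\A)$ is the average of $f_d$ over the through chords of sign $\pm$. Each $X$ lies in $\ell(X)$ of the sets $\B_d$. So by \cref{lem:planar} and \eqref{eq:tail}, the first sum is at most $\Lambda M^{3/2}D^*_\A$.

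Two disjoint through chords $d,d'$ of the same sign cut the annulus into two regions of even size. Thus $|\B_d\cap\B_{d'}|$ is a product of two Catalan numbers, and is at least $cM^{-3/2}\Cat_{s-1}$. Given two through chords of one sign, at least $ab/4\geq M^2/4K^2$ through chords of that sign are disjoint from both. By \eqref{eq:common}, the second term is at most
\[
\Lambda M^{-1/2}\sum_{d,d'}|\B_d\cap\B_{d'}|(f_d-f_{d'})^2\,.
\]
By \eqref{eq:overlap} and \eqref{eq:tail}, this is at most $\Lambda\sum_dV_{\B_d}(f)+\Lambda n^{-10}|\A|$.
\end{proof}

We now find smaller annuli inside $\A$. A chord with both endpoints in $J$ is \emph{enclosing} if its \emph{interior}, the part of the interval $J$ strictly between its endpoints, contains the endpoints in $J$ of all through chords. The enclosing chords are nested. The same definitions apply to $J'$.

Let $\A$ have level $k<k^*$. Suppose that on each circle, $X$ has an enclosing chord whose interior has length in $(M_{k+2},M_{k+1}]$. Take the outermost such chord on each circle, and keep everything outside their interiors fixed. The matchings in $\A$ which agree with $X$ there form a copy of an annulus of level $k+1$, with the same values of $\ell$ and the same signs. We call it a \emph{child} of $\A$. All matchings in a child select the same two enclosing chords, so distinct children are disjoint.

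\begin{claim}\label{claim:children}
The children $\A'$ of $\A$ satisfy $\sum_{\A'}N(\A')\geq(1-C/L)N(\A)$.
\end{claim}
\begin{proof}
In a uniform matching with $\ell=2$, the configuration on $J$ is uniform among $u(a)=\binom a{a/2-1}\asymp2^aa^{-1/2}$ possibilities. Put $x=M_{k+1}$. It suffices to show that only a proportion $CK^{-1/2}$ of these have no enclosing chord with interior of length in $(x/K,x]$.

In such a configuration, let $I$ be the smallest interval of length $j>x$ among $J$ and the interiors of the enclosing chords. Outside $I$ we see a non-crossing matching with a marked gap, for which there are at most $(a-j+1)\Cat_{(a-j)/2}\leq C2^{a-j}(a-j+1)^{-1/2}$ choices.

If $I$ contains no enclosing chord, it consists of three closed intervals separated by the two endpoints of through chords. This leaves at most $C2^jj^{-3/2}$ choices. Otherwise the outermost enclosing chord in $I$ has interior of some length $i\leq x/K$, and is flanked by two closed intervals. This leaves $\Cat_{(j-i)/2}\,u(i)\leq C2^jj^{-3/2}i^{-1/2}$ choices. Summing over $i$ and $j$, the number of configurations is at most
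\[
C2^a\sqrt{x/K}\sum_{x<j\leq a}(a-j+1)^{-1/2}j^{-3/2}\leq C2^a\sqrt{x/K}\,(ax)^{-1/2}\leq CK^{-1/2}u(a)\,.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:resistance}
If $\A$ has level $0$ and $f:\A\to[0,1]$, then $N(\A)\Delta(\A)^2\leq\Lambda D^*_\A$.
\end{claim}
\begin{proof}
Let $\rho_k$ be the least constant such that $N(\A)\Delta(\A)^2\leq\rho_k^2D^*_\A$ for all annuli of level $k$ and all $f:\A\to[0,1]$.

If $\ell(X)=2$, then exchanging the endpoints in $J'$ of the two through chords is a swap within $\A$ which changes the sign. This pairs up the matchings with $\ell=2$. For each pair $X,Y$, compare $\mu_+(\A)$ with $\mu_-(\A)$ through $f(X)$ and $f(Y)$. Summing over the pairs and using \cref{claim:weighted} gives $\rho_k^2\leq\Lambda M_k^{3/2}$. Since $M_{k^*}<K^3$, we have $\rho_{k^*}\leq\Lambda$.

Now let $\A$ have level $k<k^*$. Put $W=\sum_{\A'}N(\A')$, and give each child the weight $p(\A')=N(\A')/W$. By Jensen's inequality and the disjointness of the children,
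\[
\Big(\sum_{\A'}p(\A')\Delta(\A')\Big)^2\leq\frac{\rho_{k+1}^2}{W}\sum_{\A'}D^*_{\A'}\leq\frac{\rho_{k+1}^2}WD^*_\A\,.
\]
By \eqref{eq:NZ}, every child has $N(\A')/Z(\A')\leq\Lambda M_k^{-3/2}$. So for either sign, Jensen's inequality and \cref{claim:weighted} give
\[
\Big(\sum_{\A'}p(\A')\mu_\pm(\A')-\mu_\pm(\A)\Big)^2\leq\frac{\Lambda M_k^{-3/2}}{W}\sum_{\substack{X\in\A\\ \mathrm{sign}(X)=\pm}}\ell(X)(f(X)-\mu_\pm(\A))^2\leq\frac\Lambda WD^*_\A\,.
\]
By the triangle inequality and \cref{claim:children},
\[
\rho_k\leq(1-C/L)^{-1/2}(\rho_{k+1}+\Lambda)\,,
\]
where $C$ and $\Lambda$ do not depend on $k$. There are at most $L$ steps, so the factors multiply to a constant, and $\rho_0\leq\Lambda$.
\end{proof}

We return to $\X_{n,1}$. After an affine change of $f$, we may assume that $m_+=1$ and $m_-=0$. Let $D^*=D(f)+n^{-10}|\X_{n,1}|$, and let $\tilde f$ be $f$ truncated to $[0,1]$. Truncation increases neither $|f-m|$ nor any difference $|f(X)-f(Y)|$. Below, all quantities attached to annuli are computed for $\tilde f$.

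Let $\kappa(X)$ be the number of crossed chords of $X$. If $e,e'$ cross, then every crossed chord crosses one of them. Indeed, any other chord lies within one of the four intervals of \cref{claim:glue}(b), so a crossing which involves it would survive in a diagram of genus $0$. Applying \eqref{eq:tail} to all the annuli $\A_e$, we find that $\kappa(X)\leq2L\sqrt n$ for all but a proportion $n^{-19}$ of $\X_{n,1}$.

Let $e$ range over the $\asymp n^2$ chords whose arcs both have even length at least $n/2$. Each $\A_e$ has level $0$, with $N(\A_e)\asymp4^n/n$ and $Z(\A_e)\asymp4^n\sqrt n$. A diagram $X$ lies in at most $\kappa(X)$ of these annuli, and has $\ell(X)\leq\kappa(X)$ in each. Hence \cref{claim:resistance} gives
\[
\sum_e\Delta(\A_e)^2\leq\frac{\Lambda n}{4^n}\sum_eD^*_{\A_e}\leq\frac{\Lambda n^{3/2}}{4^n}D^*\,,
\]
while Jensen's inequality and \cref{prop:classes} give
\[
\sum_e(\mu_\pm(\A_e)-m_\pm)^2\leq\frac{C}{4^n\sqrt n}\sum_X\kappa(X)^2(\tilde f(X)-m(X))^2\leq\frac{\Lambda n^{3/2}}{4^n}D^*\,.
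\]
For every $e$ we have $1=(m_+-\mu_+(\A_e))+\Delta(\A_e)+(\mu_-(\A_e)-m_-)$. Squaring and summing over $e$ yields $4^n\sqrt n\leq\Lambda D^*$. By \eqref{eq:count}, $|\X_{n,1}|\leq C4^nn^{3/2}$, so
\[
|\X_{n,1}|\leq n\Lambda\big(D(f)+n^{-10}|\X_{n,1}|\big)\,.
\]
For large $n$ the last term is absorbed by the left-hand side, and the proposition follows.
\end{proof}

\section{Mixing time}\label{sec:mix}

We upgrade the Poincar\'e inequality to a log-Sobolev inequality. As in \cite{JSTV,AFST}, we split the entropy into a part inside the pieces of a decomposition and a part between them. The second part can be bounded by a variance at small cost, because there are few pieces.

\begin{proof}[Proof of \cref{thm:mix}]
The lower bound follows from \cref{thm:gap} and the inequality $t_{\mathrm{mix}}(\eps)\geq(1/\gamma-1)\log(1/2\eps)$ \cite[Theorem 12.5]{LP}.

For the upper bound, choose a padded handle in a diagram, delete its padding and its two chords as in \cref{claim:glue}, and repeat until the genus is $0$. The diagrams which admit a given sequence of $g$ padded handles form a \emph{box}. A non-empty box is a product of $g+1$ spaces of genus $0$, with $n-2g$ chords in total, so its size is between $4^{n-2g}(Cn)^{-3(g+1)/2}$ and $4^{n-2g}$. There are at most $(2n)^{4g}$ boxes. By \cref{lem:mult}, every diagram lies in at least one box and in at most $G=12^gg!$ boxes.

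Let $\Omega$ be the disjoint union of the boxes, and view $f$ as a function on $\Omega$. Let $F$ be equal, on each box, to the root mean square of $f$ over that box. The entropy $\Ent(f^2)$ is the infimum over $t>0$ of the sum of the non-negative terms $f^2\log(f^2/t)-f^2+t$. Therefore
\[
\Ent(f^2)\leq\Ent_\Omega(f^2)=\sum_{\text{boxes }\B}\Ent_\B(f^2)+\Ent_\Omega(F^2)\,.
\]
By \cref{lem:planar} and the tensorization of log-Sobolev inequalities, the sum over boxes is at most $Gn\Lambda D(f)$.

For a probability measure $\nu$ on a finite set with smallest atom $\nu_*$, the entropy of $F^2$ is at most $C\log(1/\nu_*)$ times the variance of $F$ \cite[Theorem A.1]{DS}. We apply this to the boxes, weighted by their sizes, where $\log(1/\nu_*)\leq CgL$. The triangle inequality in each box shows that $V_\Omega(F)\leq V_\Omega(f)$. Hence
\[
\Ent_\Omega(F^2)\leq CgL\,V_\Omega(f)\leq CgLG\,V(f)\leq CgLG\,T_{n,g}D(f)\,.
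\]
Altogether, $\Ent(f^2)\leq(Cg)^{3g}n\Lambda D(f)$. The log-Sobolev constant $\alpha$ of the chain thus satisfies $1/\alpha\leq(Cg)^{3g}n^3\Lambda$. The chain is lazy, so by \cite[Corollary 2.4]{MoT},
\[
t_{\mathrm{mix}}(\eps)\leq\frac C\alpha\Big(\log\log|\X_{n,g}|+\log\frac1\eps\Big)\,.
\]
Since $\log\log|\X_{n,g}|\leq CL$, this proves the theorem.
\end{proof}

\end{document}
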